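\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newenvironment{claim}{\par\smallskip\noindent\underline{Claim:}\space}{\par}
\newenvironment{claimproof}{\par\smallskip\noindent\underline{Proof:}\space}{\hfill$\blacksquare$\par\smallskip}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{star}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sfA}{\mathsf{A}}
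\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\begin{center}
{\LARGE\bf Two Sharp Forms of the Symmetry-restricted\\[2mm] Leighton's Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
The symmetry-restricted Leighton's theorem makes any two uniform tree lattices in a group $H$ commensurable, using a conjugator that agrees with an element of $H$ on each ball of a given radius $R$. We determine when the conjugator can be found in $H$ itself. For a closed group of automorphisms of a tree or quasitree, this is possible for all pairs of lattices exactly when $H$ is defined by its action on balls of some fixed radius. Every other closed group with a uniform lattice has continuum many commensurability classes of them, up to conjugacy. Secondly, for trees we find the optimal bound on the index of commensurability as $R$ grows: for each fixed $H$ it is $\exp(o(|B_R|))$, where $B_R$ is a ball of radius $R$. More precisely, the logarithm of the least index, divided by $|B_R|$, is always square-summable in $R$, and it can eventually exceed any given summable sequence.
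\end{abstract}
\bigskip
\tableofcontents
\bigskip

\section{Introduction}

\begin{letterthm}(Symmetry-restricted Leighton's Theorem \cite{Shepherd,BridsonShepherd})\label{thm:known}\\
Suppose that $X$ is a quasitree, that $H\leqslant\Aut(X)$ contains uniform lattices $\Gamma_1$ and $\Gamma_2$, and that $R\geq1$. Then $\Gamma_1^g:=g\Gamma_1g^{-1}$ is commensurable to $\Gamma_2$ for some $g\in\Aut(X)$ that agrees on each ball of radius $R$ with an element of $H$.
\end{letterthm}

When $X$ is a tree and $H=\Aut(X)$, this is Leighton's graph covering theorem \cite{Leighton}, in the form given to it by Bass and Kulkarni \cite{BassKulkarni}. Neumann raised the problem of restricting the conjugator, and solved a special case \cite{Neumann}. The theorem was proved for trees by Shepherd and, independently, by Gardam and Woodhouse \cite[Theorems B and A.1]{Shepherd}. Bridson and Shepherd extended it to quasitrees \cite[Theorem 1.2]{BridsonShepherd}. More recently, Shepherd showed that a stronger conclusion of Bass and Kulkarni, the existence of a common overlattice, does not survive such restrictions \cite{Overlattices}.

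This paper concerns the role of the radius $R$. We ask when it can be removed, and what it costs when it cannot.

\begin{defn}\label{defn:closure}
The \emph{$R$-symmetry-restricted closure} $\scS_R(H)$ is the group of all $g\in\Aut(X)$ such that, for each vertex $v$, some element of $H$ agrees with $g$ on the ball $B_R(v)$. Two uniform lattices in $H$ are \emph{$H$-commensurable} if an $H$-conjugate of one is commensurable to the other.
\end{defn}

The groups $\scS_R(H)$ were introduced by Banks, Elder and Willis \cite{Banks}, who showed that for closed groups acting on trees the equality $H=\scS_R(H)$ is a weak form of Tits' independence property. They decrease to the closure of $H$ as $R\to\infty$, so it is natural to take $H$ closed and ask for a conjugator in $H$. If $H=\scS_R(H)$ then Theorem \ref{thm:known} provides one; see \cite[Proposition 6.8]{LeBoudecReid} for the case of Burger--Mozes groups. On the other hand, it is explained in \cite[Remark A.4]{Shepherd} that no such conjugator need exist in a rank one simple group over a non-archimedean local field, because lattices in these groups can be deformed, by work of Lubotzky \cite{Lubotzky}. Our first theorem decides the question for every closed group. Call a lattice $\Gamma\leqslant H$ \emph{locally rigid} if all homomorphisms $\Gamma\to H$ close enough to the inclusion are $H$-conjugate to it.

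\begin{letterthm}(Exact Leighton's Theorem)\label{thm:exact}\\
Let $X$ be a quasitree and let $H\leqslant\Aut(X)$ be a closed subgroup containing a uniform lattice. The following are equivalent.
\begin{enumerate}[(1)]
\item $H=\scS_R(H)$ for some $R$.
\item Any two uniform lattices in $H$ are $H$-commensurable.
\item There are fewer than continuum many $H$-commensurability classes of uniform lattices in $H$.
\item Every free uniform lattice in $H$ is locally rigid.
\item Some free uniform lattice in $H$ is locally rigid.
\end{enumerate}
If these conditions fail, then for every free uniform lattice $\Gamma\leqslant H$ and every $R$, continuum many $\scS_R(H)$-conjugates of $\Gamma$ lie in $H$ and are pairwise not $H$-commensurable.
\end{letterthm}

The new implications are those that lead back to (1). They show that the failure seen in rank one groups has nothing to do with algebraic structure. For example, it occurs in every non-discrete closed group of tree automorphisms that contains a uniform lattice and in which only the identity fixes a half-tree pointwise (Remark \ref{remk:halftree}).

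We next consider the cost of a given radius. For a tree $T$ and free uniform lattices $\Gamma_1,\Gamma_2\leqslant H\leqslant\Aut(T)$, put
$$\iota_R(H;\Gamma_1,\Gamma_2):=\min_{g\in\scS_R(H)}|\Gamma_1^g:\Gamma_1^g\cap\Gamma_2|.$$
This is the least degree over $T/\Gamma_1$ of a common cover of $T/\Gamma_1$ and $T/\Gamma_2$ that obeys the restriction. The bound obtained in \cite[Theorem 6.4]{Shepherd} is
$$\iota_R(H;\Gamma_1,\Gamma_2)\leq(d!)^{4d^{R-1}}V^2\exp(2\sqrt{V\log V}),$$
where $d$ is the maximum degree of $T$ and $V$ is the total number of vertices in the two quotients. That bound does not involve $H$. Let $B_R$ be the $R$-ball about a fixed vertex. For a fixed $H$ and fixed lattices, a count of the restrictions of automorphisms to balls in the known proofs gives $\exp(O(|B_R|))$. We show that this rate is never attained.

\begin{letterthm}(Bounded Symmetry-restricted Leighton's Theorem)\label{thm:upper}\\
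Let $T$ be a tree and let $H\leqslant\Aut(T)$ contain a free uniform lattice. There are positive integers $M_R$, depending only on $H$ and $R$, such that
$$\iota_R(H;\Gamma_1,\Gamma_2)\leq M_R\,|V(T/\Gamma_2)|$$
for all free uniform lattices $\Gamma_1,\Gamma_2\leqslant H$ and all $R\geq 1$, and such that
$$\sum_{R\geq1}\left(\frac{\log M_R}{|B_R|}\right)^2<\infty.$$
In particular, $M_R=\exp(o(|B_R|))$.
\end{letterthm}

The dependence on $\Gamma_2$ cannot be less than linear, since $\iota_R\geq|V(T/\Gamma_2)|/|V(T/\Gamma_1)|$. The estimate $\exp(o(|B_R|))$ is also best possible.

\begin{letterthm}(Lower bounds)\label{thm:lower}
\begin{enumerate}[(a)]
\item Let $T$ be a tree with infinitely many ends that covers a finite graph and has a vertex adjacent to two leaves. For every summable sequence $\eta_R\geq0$ there are $H\leqslant\Aut(T)$ and free uniform lattices $\Gamma_1,\Gamma_2\leqslant H$ such that
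$$\iota_R(H;\Gamma_1,\Gamma_2)\geq\exp(\eta_R|B_R|)$$
for all large $R$. If we assume only that $\eta_R\to0$, then this can be achieved for infinitely many $R$.
\item Let $T$ be the $d$-regular tree, $d\geq3$, and let $1<\lambda<d-1$. There are $H\leqslant\Aut(T)$ and free uniform lattices $\Gamma_1,\Gamma_2\leqslant H$ such that $\iota_R(H;\Gamma_1,\Gamma_2)\geq\exp(\lambda^R)$ for all large $R$.
\end{enumerate}
\end{letterthm}

Thus on the $d$-regular tree the index is always $\exp(o((d-1)^R))$, and $d-1$ cannot be replaced by a smaller number. Two finer questions are left open. We do not know whether the sequence $\log\iota_R/|B_R|$ is always summable, or whether part (a) holds for regular trees.

The proofs rest on counting the patterns that $H$ induces on finite sets of vertices. Each time $H$ imposes a constraint that does not follow from its constraints on smaller sets, a certain ratio of Haar measures increases by a definite factor. Local rigidity keeps this ratio bounded, so there are only finitely many such constraints. This is the main step in Theorem \ref{thm:exact}, which is proved in Section \ref{sec:exact}. The ratio is modelled on Bowen's $f$-invariant and its relation to Markov processes \cite{BowenF,BowenMarkov}, and the way we expand it one vertex at a time is in the spirit of Seward \cite{Seward}. Fari\~na-Asategui has linked the $f$-invariant to groups of finite type acting on rooted trees \cite{Farina}.

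For Theorem \ref{thm:upper} we first build a common cover whose pieces record only those symmetries that couple different branches at a vertex (Section \ref{sec:halftree}). We then show that the densities of the new constraints at the various radii have finite sum, and that sparse constraints create little coupling (Section \ref{sec:upper}). The examples for Theorem \ref{thm:lower} are built in Section \ref{sec:lower}, using a version of the Ornstein--Weiss map \cite{OrnsteinWeiss}.

\bigskip
\section{Graphs and lattices}\label{sec:prelim}

We use the graph notation of \cite{Shepherd}. Edges are oriented, an edge $e$ runs from $\partial_0e$ to $\partial_1e$ and has reverse $\ol e$, and $\st(v)$ is the set of edges starting at $v$. A \emph{quasitree} is a connected graph quasi-isometric to a tree. Trees and quasitrees are assumed to be infinite, locally finite and simplicial, and their automorphism groups carry the topology of pointwise convergence. Balls and subtrees are identified with their vertex sets. For a group $G$ of automorphisms and a set $Y$ of vertices, $G_{(Y)}$ is the pointwise stabiliser of $Y$.

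\begin{defn}(Lattices)\\
Let $X$ be a quasitree. A \emph{uniform lattice} is a subgroup of $\Aut(X)$ with finite vertex stabilisers and finitely many vertex orbits. It is \emph{free} if it is torsion-free.
\end{defn}

Uniform lattices are finitely generated and virtually free. A free uniform lattice is a free group acting freely and without edge inversions, and every uniform lattice contains one with finite index. A closed subgroup of $\Aut(X)$ containing a uniform lattice is unimodular. It is immediate from Definition \ref{defn:closure} that $S=\scS_R(H)$ is a closed subgroup containing $H$, and that it is unchanged if $H$ is replaced by its closure. Moreover $S$ has the same vertex orbits as $H$, and the stabilisers $S_v$ and $H_v$ induce the same group on $B_R(v)$.

\begin{defn}(Half-trees)\\
For an edge $e$ of a tree $T$, the \emph{half-tree} $T_e$ consists of the vertices closer to $\partial_1e$ than to $\partial_0e$. Write $e\to e'$ if $\partial_0e'=\partial_1e$ and $e'\neq\ol e$. For a function $f$ on $E(T)$, put
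$$(\sfA f)(e):=\sum_{e\to e'}f(e').$$
\end{defn}

We need the following standard description of growth.

\begin{lem}\label{lem:growth}
Let $T$ be a tree with infinitely many ends and a free uniform lattice $\Gamma$. There are $q>1$ and a $\Gamma$-invariant function $\nu\geq0$ on $E(T)$ such that $\sfA\nu=q\nu$, and $\nu(e)>0$ if and only if $T_e$ is infinite. The ratios $|B_n(v)|/q^n$ are bounded above and below by positive constants.
\end{lem}
\begin{proof}
Let $T'$ be the union of the bi-infinite geodesics in $T$. The finite connected graph $T'/\Gamma$ has no leaves and is not a cycle, so its non-backtracking matrix is irreducible. Its row sums are at least $1$ and not all equal to $1$. The Perron--Frobenius theorem gives $q>1$ and a positive eigenvector, which defines $\nu$ on $E(T')$. Put $\nu(e)=0$ when $T_e$ is finite. The remaining edges point towards $T'$, and on these we define $\nu$ by the equation $\nu=q^{-1}\sfA\nu$, by induction on the distance to $T'$.

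Let $E_n(v)$ be the set of edges $e$ pointing away from $v$ with $\dist(v,\partial_0e)=n$ and $T_e$ infinite. The sum of $\nu$ over $E_n(v)$ is $q^n$ times its sum over $\st(v)$, so $|E_n(v)|$ is comparable to $q^n$. Finite half-trees have bounded size, so each vertex of $B_n(v)$ is within a bounded distance of an edge of $E_k(v)$ for some $k\leq n$. The last assertion follows.
\end{proof}

\bigskip
\section{Exact version}\label{sec:exact}

In this section $X$ is a quasitree, $H\leqslant\Aut(X)$ is closed with Haar measure $\mu$, and $\Gamma\leqslant H$ is a free uniform lattice with free basis $s_1,\dots,s_r$. Fix a set $D$ of representatives for the $\Gamma$-orbits of vertices. We identify $\Hom(\Gamma,H)$ with $H^r$, on which conjugation by $H$ preserves the measure $\mu^r$.

Small deformations of $\Gamma$ are again lattices, as a special case of the work of Gelander and Levit \cite{GelanderLevit}. We need a more precise statement.

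\begin{lem}\label{lem:deform}
For each $R$, the inclusion $\Gamma\to H$ has a compact open neighbourhood $\calU\subset\Hom(\Gamma,H)$ in which every $\rho$ has the form $\rho(\gamma)=c\gamma c^{-1}$ for some $c\in\scS_R(H)$.
\end{lem}
\begin{proof}
Since $X$ is hyperbolic, there is $\ell$ such that attaching a 2-cell to every cycle of length at most $\ell$ gives a simply connected complex $\hat X$. We may assume $R\geq\ell$. Given $\rho$, define $c:V(X)\to V(X)$ by $c(\gamma v)=\rho(\gamma)v$ for $\gamma\in\Gamma$ and $v\in D$, so that $c\gamma=\rho(\gamma)c$. If $\rho$ is close enough to the inclusion then $c$ fixes $B_R(v)$ pointwise for every $v\in D$, because this is a condition on finitely many values of $\rho$. Then $c$ agrees with $\rho(\gamma)\gamma^{-1}\in H$ on $B_R(\gamma v)$. Hence $c$ extends to a covering map $\hat X\to\hat X$, which must be an automorphism, and $c\in\scS_R(H)$.
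\end{proof}

For a finite non-empty set $Y$ of vertices put $m(Y):=\mu(H_{(Y)})$. Unimodularity gives $m(hY)=m(Y)$ for $h\in H$. Every vertex is uniquely of the form $\gamma v$ with $\gamma\in\Gamma$ and $v\in D$, and we call the word length of $\gamma$ its \emph{height}. Let $Y_0$ be the set of vertices of height at most $1$. List the other vertices as $y_1,y_2,\dots$ in order of non-decreasing height, and put
$$Y_k:=Y_0\cup\{y_1,\dots,y_k\},\qquad \Delta_k:=\frac{m(Y_k)}{\prod_{i=1}^r m(Y_k\cap s_i^{-1}Y_k)}.$$

\begin{prop}\label{prop:bounded}
If the sequence $\Delta_k$ is bounded, then $H=\scS_R(H)$ for some $R$.
\end{prop}
\begin{proof}
We first compute the increments of $\Delta_k$, and then use them to recover $H$ from its restrictions to a finite set.
\begin{enumerate}[Step 1:]
\item Fix $k$ and write $Y=Y_k$ and $y=y_{k+1}=\gamma v$. There is a unique $t\in\{s_1^{\pm1},\dots,s_r^{\pm1}\}$ such that $t\gamma$ is shorter than $\gamma$. We have $ty\in Y$. For each other letter $t'$, the vertex $t'y$ has greater height than $y$, so is not in $Y_{k+1}$. Put $Z:=Y\cap t^{-1}Y$. Then
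$$Y_{k+1}\cap t^{-1}Y_{k+1}=Z\cup\{y\},$$
and the sets $Y\cap s_i^{-1}Y$ with $s_i\neq t^{\pm1}$ do not change when $y$ is added. The denominator of $\Delta_k$ is unaffected by replacing a basis element by its inverse, so
$$\frac{\Delta_{k+1}}{\Delta_k}=\frac{m(Y\cup\{y\})}{m(Y)}\cdot\frac{m(Z)}{m(Z\cup\{y\})}=\frac{|H_{(Z)}\cdot y|}{|H_{(Y)}\cdot y|}.$$
The lower orbit is contained in the upper one, since $Z\subset Y$.

Deleting the \emph{last} letter of $\gamma$ gives a vertex of $Y$ whose distance from $y$ is at most $\max\{\dist(u,s_iu)\mid u\in D,\,1\leq i\leq r\}$. Therefore $|H_{(Y)}\cdot y|\leq M$ for a constant $M$ independent of $k$. So $\Delta_{k+1}/\Delta_k$ is either equal to $1$ or at least $1+1/M$. As $\Delta_k$ is bounded, there is $k_0$ such that
\begin{equation}\label{eq:orbits}
H_{(Z)}\cdot y=H_{(Y)}\cdot y\qquad\text{whenever }k\geq k_0.
\end{equation}

\item Choose $R$ so that $Y_{k_0}$ lies in an $R$-ball.
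\begin{claim}
For every $k\geq k_0$, each $g\in\scS_R(H)$ agrees on $Y_k$ with an element of $H$.
\end{claim}
\begin{claimproof}
This holds for $k=k_0$. Assume it for $k$, keep the notation of Step 1, and let $g\in\scS_R(H)$. After multiplying $g$ on the left by an element of $H$, we may assume that $g$ fixes $Y$ pointwise. The inductive hypothesis, applied to $gt^{-1}$, shows that $g$ agrees with some $h\in H$ on $t^{-1}Y$. This set contains $Z\cup\{y\}$. Hence $h\in H_{(Z)}$, and $gy=hy\in H_{(Y)}\cdot y$ by (\ref{eq:orbits}). So $g$ agrees on $Y_{k+1}$ with an element of $H_{(Y)}$.
\end{claimproof}
The sets $Y_k$ exhaust $V(X)$ and $H$ is closed, so $\scS_R(H)=H$.\qedhere
\end{enumerate}
\end{proof}

\begin{remk}\label{remk:line}
If $r=1$ then $\Delta_k\leq1$ for all $k$, so $H=\scS_R(H)$ for some $R$. This is a form of Kitchens' theorem that group shifts over $\mathbb{Z}$ have finite type \cite{Kitchens}.
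\end{remk}

\begin{prop}\label{prop:null}
If the $H$-conjugacy class of the inclusion has positive measure in $\Hom(\Gamma,H)$, then $H=\scS_R(H)$ for some $R$.
\end{prop}
\begin{proof}
For a compact open subgroup $U\leqslant H$ let $O(U):=\{(gs_ig^{-1})_{i=1}^r\mid g\in U\}$. The conjugacy class is a countable union of conjugates of $O(H_{(Y_0)})$, so the latter set has measure $\kappa>0$.

If $g$ fixes $Y_k$ pointwise, then $gs_ig^{-1}$ agrees with $s_i$ on $Y_k\cap s_i^{-1}Y_k$. Thus
$$O(H_{(Y_k)})\subset\prod_{i=1}^r s_iH_{(Y_k\cap s_i^{-1}Y_k)}.$$
Now $O(H_{(Y_0)})$ is a union of $m(Y_0)/m(Y_k)$ conjugates of $O(H_{(Y_k)})$. It follows that $\kappa\leq m(Y_0)/\Delta_k$, and Proposition \ref{prop:bounded} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Theorem \ref{thm:known} gives (1)$\Rightarrow$(2), and Lemma \ref{lem:deform} gives (1)$\Rightarrow$(4). The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are clear. Non-empty open sets have positive measure, so Proposition \ref{prop:null} gives (5)$\Rightarrow$(1). It remains to deduce the last assertion of the theorem from the failure of (1), which also gives (3)$\Rightarrow$(1).

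Suppose (1) fails, and take $\calU$ from Lemma \ref{lem:deform}. Each $\rho\in\calU$ is an isomorphism onto a free uniform lattice in $H$ that is $\scS_R(H)$-conjugate to $\Gamma$. By Proposition \ref{prop:null}, applied to $\rho(\Gamma)$ with basis $(\rho(s_i))$, the conjugacy class of $\rho$ has measure zero. In particular $\calU$ has no isolated points. Write $\rho\sim\rho'$ if $\rho(\Gamma)$ and $\rho'(\Gamma)$ are $H$-commensurable.

\begin{claim}
Every class of the equivalence relation $\sim$ on $\calU$ has measure zero.
\end{claim}
\begin{claimproof}
The commensurator of $\rho(\Gamma)$ in $\Aut(X)$ is countable. Indeed, an element of it is determined by the isomorphism $\Lambda\to\Lambda'$ that it induces between two finite-index subgroups of $\rho(\Gamma)$, together with its values on a finite set of representatives for the $\Lambda$-orbits of vertices. If $\rho'\sim\rho$ then some $H$-conjugate of $\rho'$ takes values in this commensurator. So the class of $\rho$ is covered by countably many conjugacy classes of elements of $\calU$.
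\end{claimproof}

We have $\rho\sim\rho'$ if and only if there are an isomorphism $\alpha:\Lambda\to\Lambda'$ between finite-index subgroups of $\Gamma$ and an element $g\in H$ such that $g\rho'(\gamma)g^{-1}=\rho(\alpha(\gamma))$ for all $\gamma\in\Lambda$. If $\alpha$ is fixed and $g$ is confined to a compact set, this defines a closed subset of $\calU\times\calU$. The claim shows that this subset has empty interior. As $H$ is $\sigma$-compact, the relation $\sim$ is meagre.

Mycielski's theorem \cite[Theorem 19.1]{Kechris} states that a meagre equivalence relation on a non-empty Polish space without isolated points admits a Cantor set of pairwise inequivalent points. This gives the required lattices.
\end{proof}

\bigskip
\section{Half-tree version}\label{sec:halftree}

In this section $T$ is a tree, $H\leqslant\Aut(T)$ contains a free uniform lattice, $R\geq1$ and $S:=\scS_R(H)$. We prove Theorem \ref{thm:known} for $T$ with a bound that ignores all symmetries supported on a single branch.

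\begin{defn}(Branch subgroups)\\
For an edge $e$, let $S[e]$ be the group of elements of $S$ that fix every vertex outside $T_e$. Such elements also fix $\partial_1e$. For a vertex $v$ and an edge $e$, put
$$P_v:=\prod_{e'\in\st(v)}S[e'],\qquad P_e:=S[e]\,S[\ol e].$$
In each product the factors have disjoint supports, so $P_v$ and $P_e$ are compact subgroups of $S$.
\end{defn}

The group $P_v$ fixes $B_1(v)$ pointwise. If $e\in\st(v)$ then $P_v\leqslant P_e=P_{\ol e}$, because $T_{e'}\subset T_{\ol e}$ for the other edges $e'\in\st(v)$. We also have $gP_xg^{-1}=P_{gx}$ for $g\in S$ and any vertex or edge $x$. The next lemma is a variant of the independence property in \cite{Banks}.

\begin{lem}\label{lem:cut}
Let $e\in\st(v)$, and let $u\in S$ fix pointwise either $B_R(v)$ or $B_{2R}(v)\setminus T_e$. Then the map $u^e$ that equals $u$ on $T_e$ and the identity elsewhere lies in $S[e]$. In particular $S_{(B_R(v))}\leqslant P_v$, so $P_v$ is open in $S$.
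\end{lem}
\begin{proof}
With $i=0$ or $i=R$, the element $u$ fixes $B_{R-i}(v)$ and $B_{R+i}(v)\setminus T_e$ pointwise. It therefore fixes $e$, so $u^e$ is an automorphism. Let $x$ be a vertex. If $x\notin T_e$ and $\dist(x,v)\geq i$, then $B_R(x)\cap T_e\subset B_{R-i}(v)$, so $u^e$ is the identity on $B_R(x)$. Otherwise $B_R(x)\setminus T_e\subset B_{R+i}(v)$, so $u^e$ agrees with $u$ on $B_R(x)$. Hence $u^e\in S$. If $u$ fixes $B_R(v)$ pointwise, then it is the product of the elements $u^e$ for $e\in\st(v)$.
\end{proof}

\begin{remk}\label{remk:halftree}
If $H=\scS_R(H)$ is not discrete, then $H_{(B_R(v))}\neq1$, so some $H[e]$ is non-trivial. Thus condition (1) of Theorem \ref{thm:exact} fails for a non-discrete $H$ in which only the identity fixes a half-tree pointwise.
\end{remk}

The following proof uses the matching argument of \cite{Shepherd}, which is related to those of Woodhouse \cite{Woodhouse} and Bowen \cite{BowenLattices}. The difference is that the pieces to be matched no longer determine the conjugator on $R$-balls, so it must be recovered by successive corrections.

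\begin{prop}\label{prop:cover}
There is a positive integer $C_H$, depending only on $H$, such that for all $R\geq1$ and all free uniform lattices $\Gamma_1,\Gamma_2\leqslant H$,
$$\iota_R(H;\Gamma_1,\Gamma_2)\leq C_H\,|V(T/\Gamma_2)|\prod_{v}|S_v:P_v|,$$
where $v$ runs over representatives for the $H$-orbits of vertices.
\end{prop}
\begin{proof}
We attach finite sets to the vertices and edges of $T$, match them to obtain a finite $\Gamma_1$-set, and then turn a point of this set into a conjugator.
\begin{enumerate}[Step 1:]
\item For each vertex or edge $x$, let $A_x:=\Gamma_2\backslash S/P_x$. An element $\gamma\in\Gamma_1$ maps $A_x$ to $A_{\gamma x}$ by $\Gamma_2gP_x\mapsto\Gamma_2g\gamma^{-1}P_{\gamma x}$, and this defines an action. Since $\Gamma_2$ acts freely on $T$, it acts freely on $S/P_e$ and on $S/S_v$. So for $e\in\st(v)$ all fibres of the natural map $A_v\to A_e$ have size $|P_e:P_v|$, and
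$$|A_v|=k(v)\,|S_v:P_v|,$$
where $k(v)$ is the number of $\Gamma_2$-orbits in $Hv$.

If $e$ joins $v$ to $w$, then counting $\Gamma_2$-orbits in $He$ gives $k(v)|H_v:H_e|=k(w)|H_w:H_e|$. Hence the vector $(k(v))$, indexed by the $H$-orbits of vertices, is a multiple $t\,(k_0(v))$ of a primitive positive integer vector depending only on $H$. Here $t$ is an integer and $t\leq|V(T/\Gamma_2)|$. Put
$$C_H:=\prod_vk_0(v),\qquad N:=tC_H\prod_v|S_v:P_v|.$$
Then $N$ is a multiple of every $|A_v|$.

\item Let $F_v:=A_v\times\{1,\dots,N/|A_v|\}$, with $\Gamma_1$ acting through the first coordinate. If $e$ joins $v$ to $w$, then each element of $A_e$ has $N/|A_e|$ preimages in $F_v$, and equally many in $F_w$. Choose bijections $\tau_e:F_v\to F_w$ commuting with the maps to $A_e$, such that $\tau_{\ol e}=\tau_e^{-1}$. As $\Gamma_1$ acts freely and without inversions, we can do this $\Gamma_1$-equivariantly.

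Because $T$ is a tree, there are exactly $N$ families $(\sigma_v)\in\prod_{v\in V(T)}F_v$ with $\tau_e(\sigma_{\partial_0e})=\sigma_{\partial_1e}$ for every $e$. They are permuted by $\Gamma_1$. Fix one, let $\Lambda\leqslant\Gamma_1$ be its stabiliser, and let $a_v\in A_v$ be the first coordinate of $\sigma_v$. Then $|\Gamma_1:\Lambda|\leq N$.

\item We now find the conjugator.
\begin{claim}
There is $g\in S$ with $a_v=\Gamma_2gP_v$ for all $v$, and it is unique up to left multiplication by $\Gamma_2$.
\end{claim}
\begin{claimproof}
List the vertices as $v_0,v_1,\dots$ so that each initial segment spans a subtree, and choose $g_0\in a_{v_0}$. Suppose that $g_n\in a_{v_i}$ for all $i\leq n$. Let $e$ be the edge from this subtree to $w:=v_{n+1}$. The double cosets $a_w$ and $a_{\partial_0e}$ have the same image in $A_e$, so $a_w=\Gamma_2g_npp'P_w$ with $p\in S[e]$ and $p'\in S[\ol e]\leqslant P_w$. Put $g_{n+1}:=g_np$, so that $g_{n+1}\in a_w$. For $i\leq n$, the half-tree $T_e$ lies in a single branch at $v_i$. Thus $p\in P_{v_i}$, and we still have $g_{n+1}\in a_{v_i}$.

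Since $p$ fixes $v_0,\dots,v_n$, the sequence $g_n$ converges to some $g\in S$. The groups $P_{v_i}$ are closed, so $g\in g_iP_{v_i}\subset a_{v_i}$ for all $i$.

If $g'$ is another solution, then for each $v$ there is $\gamma_v\in\Gamma_2$ such that $g'$ agrees with $\gamma_vg$ on $B_1(v)$. Freeness gives $\gamma_v=\gamma_w$ for adjacent $v,w$. Hence $g'\in\Gamma_2g$.
\end{claimproof}
For $\gamma\in\Lambda$ we have $a_{\gamma v}=\gamma\cdot a_v=\Gamma_2g\gamma^{-1}P_{\gamma v}$ for all $v$. By uniqueness, $g\gamma^{-1}\in\Gamma_2g$. So $\Lambda^g\leqslant\Gamma_1^g\cap\Gamma_2$, and this intersection has index at most $N$ in $\Gamma_1^g$. It acts cocompactly on $T$, so it also has finite index in $\Gamma_2$.\qedhere
\end{enumerate}
\end{proof}

\bigskip
\section{Upper bounds on sizes of covers}\label{sec:upper}

To prove Theorem \ref{thm:upper} we must estimate $|S_v:P_v|$. Until the final proof, assume that $T$ has infinitely many ends and maximum degree $d$. Fix a free uniform lattice $\Gamma\leqslant H$, and take $q$ and $\nu$ from Lemma \ref{lem:growth}. The symbol $\lesssim$ hides constants that depend only on $T$ and $\Gamma$.

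Let $\Gamma\leqslant G\leqslant\Aut(T)$; we will take $G=H$ or $G=S$. For finite sets of vertices $Y\neq\emptyset$ and $Z$, put
$$h(Z\mid Y):=\log|G_{(Y)}:G_{(Y\cup Z)}|.$$
This is the logarithm of the number of restrictions to $Z$ of elements of $G_{(Y)}$. It is $\Gamma$-invariant, it can only decrease when $Y$ is enlarged, and it satisfies the chain rule
$$h(Z\cup Z'\mid Y)=h(Z\mid Y)+h(Z'\mid Y\cup Z).$$
In particular it is subadditive in $Z$. Also $h(B_n(v)\mid\{v\})\leq|B_n(v)|\log d$.

\begin{defn}(Defects)\\
For $e\in\st(v)$ and $n\geq1$, let $L_n(e)$ be the set of vertices of $T_e$ at distance $n$ from $v$, and let $D_n(e):=B_n(v)\cap T_e$. Define
\begin{align*}
\varphi_n(e)&:=h(L_n(e)\mid B_{n-1}(v)),\\
\beta_n(v)&:=\sum_{e\in\st(v)}\varphi_n(e)-h(B_n(v)\mid B_{n-1}(v)),\\
\delta_n(e)&:=(\sfA\varphi_n)(e)-\varphi_{n+1}(e).
\end{align*}
We write $\varphi_n^G$ and $\delta_n^G$ when the group needs to be specified.
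\end{defn}

The defects $\beta_n$ and $\delta_n$ measure the new constraints that $G$ imposes at radius $n$.

\begin{lem}\label{lem:summable}
We have $0\leq\beta_n(\partial_1e)\leq\delta_n(e)$ for all $e$ and $n$. Moreover $\sum_nq^{-n}\max_e\delta_n(e)<\infty$.
\end{lem}
\begin{proof}
Subadditivity gives $\beta_n\geq0$. Let $e$ run from $v$ to $w$. The sphere of radius $n$ about $w$ is $L_{n+1}(e)\sqcup L_n(\ol e)$, and $B_n(v)$ contains $B_{n-1}(w)\cup L_n(\ol e)$. Therefore
\begin{align*}
\varphi_{n+1}(e)&\leq h(L_{n+1}(e)\mid B_{n-1}(w)\cup L_n(\ol e))\\
&=h(B_n(w)\mid B_{n-1}(w))-\varphi_n(\ol e)\\
&=(\sfA\varphi_n)(e)-\beta_n(w).
\end{align*}
This proves $\beta_n(w)\leq\delta_n(e)$. If $T_{\ol e}$ is finite and $n$ is large, then $B_n(v)=B_{n-1}(w)$ and $L_n(\ol e)=\emptyset$, so equality holds.

For a $\Gamma$-invariant function $f$ on $E(T)$, let $\langle f\rangle:=\sum_{e\in E(T/\Gamma)}\nu(\ol e)f(e)$. The relation $e\to e'$ is equivalent to $\ol{e'}\to\ol e$, so $\langle\sfA f\rangle=q\langle f\rangle$. Hence
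$$q^{-n-1}\langle\delta_n\rangle=q^{-n}\langle\varphi_n\rangle-q^{-n-1}\langle\varphi_{n+1}\rangle.$$
Summing over $n$ shows that $\sum_nq^{-n}\delta_n(e)<\infty$ whenever $T_{\ol e}$ is infinite. Every vertex $w$ is the terminal vertex of such an edge, so $\sum_nq^{-n}\beta_n(w)<\infty$. The equality case above now deals with the remaining edges. There are finitely many $\Gamma$-orbits of edges, so the lemma follows.
\end{proof}

From now on let $\eps_n:=q^{-n}\max_e\delta_n^H(e)$. This sequence is summable and does not depend on $R$.

\begin{lem}\label{lem:truncate}
For $S=\scS_R(H)$ we have $\delta_n^S\leq\eps_nq^n$ if $n\leq R$, and $\delta_n^S=0$ if $n>R$.
\end{lem}
\begin{proof}
If $n\leq R$ then $\varphi_n^S=\varphi_n^H$, and $\varphi^S_{n+1}\geq\varphi^H_{n+1}$ because $H\leqslant S$. So $\delta^S_n\leq\delta^H_n$.

Let $n>R$ and let $e$ run from $v$ to $w$. If $u\in S$ fixes $B_{n-1}(w)$ pointwise and $e\to e'$, then $u^{e'}\in S$ by Lemma \ref{lem:cut}. This element fixes $B_n(v)$ pointwise, agrees with $u$ on $L_n(e')$, and fixes the rest of $L_{n+1}(e)$. Taking products of such elements for the different edges $e'$ gives $\varphi^S_{n+1}(e)\geq(\sfA\varphi_n^S)(e)$.
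\end{proof}

\begin{prop}\label{prop:index}
For every vertex $v$ and every integer $j\geq0$,
$$\log|S_v:P_v|\lesssim q^j+q^{-j}\sum_{l=1}^R\eps_lq^{2l}.$$
\end{prop}
\begin{proof}
We take $G=S$ throughout. Put $B:=B_j(v)$ and $n:=2R+j$, and let
$$J:=\sum_{e\in\st(v)}h(D_n(e)\mid B)-h(B_n(v)\mid B)\geq0.$$
We bound the index in terms of $J$, and then bound $J$ in terms of the defects.
\begin{enumerate}[Step 1:]
\item For $e\in\st(v)$, let $U_e$ be the pointwise stabiliser in $S$ of $B\cup(B_n(v)\setminus T_e)$. The logarithm of the order of the group that $U_e$ induces on $B_n(v)$ is
\begin{align*}
h(B_n(v)\mid B)-h(B_n(v)\setminus T_e\mid B)&\geq h(B_n(v)\mid B)-\sum_{e'\in\st(v)\setminus\{e\}}h(D_n(e')\mid B)\\
&=h(D_n(e)\mid B)-J.
\end{align*}
By Lemma \ref{lem:cut}, every $u\in U_e$ agrees on $B_n(v)$ with an element $u^e$ of $P_v$. The induced groups for different $e$ have disjoint supports. So the logarithm of the order of the group induced on $B_n(v)$ by $P_v$ is at least
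$$\sum_{e\in\st(v)}h(D_n(e)\mid B)-dJ\geq h(B_n(v)\mid B)-dJ.$$
The corresponding number for $S_v$ is $h(B\mid\{v\})+h(B_n(v)\mid B)$. As $P_v$ contains $S_{(B_n(v))}$, we obtain
\begin{equation}\label{eq:indexJ}
\log|S_v:P_v|\leq|B|\log d+dJ\lesssim q^j+J.
\end{equation}

\item The chain rule gives
\begin{equation}\label{eq:Jsum}
J=\sum_{b=j+1}^n\Bigg(\beta_b(v)+\sum_{e\in\st(v)}\Big(h\big(L_b(e)\mid B\cup D_{b-1}(e)\big)-\varphi_b(e)\Big)\Bigg).
\end{equation}
Fix $b>j$ and $e\in\st(v)$, and put $k:=\lfloor(b-j)/2\rfloor$. The set $L_b(e)$ is the union of the sets $L_{b-k}(e')$ over all paths $e=e_0\to e_1\to\dots\to e_k=e'$. For such a path, $\partial_0e'$ is at distance $k$ from $v$. The vertices of $B_{b-k-1}(\partial_0e')$ that lie in $T_e$ belong to $D_{b-1}(e)$. The others are at distance at most $b-2k-1\leq j$ from $v$, so belong to $B$. Therefore
$$h\big(L_b(e)\mid B\cup D_{b-1}(e)\big)\leq(\sfA^k\varphi_{b-k})(e)=\varphi_b(e)+\sum_{l=b-k}^{b-1}(\sfA^{b-1-l}\delta_l)(e).$$
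We have $b-k\geq(b+j)/2$, and $\sfA^if\lesssim q^i\max f$ for $f\geq0$. By Lemmas \ref{lem:summable} and \ref{lem:truncate}, the $b$-th term of (\ref{eq:Jsum}) is thus $\lesssim q^b\sum_l\eps_l$, where $l$ is restricted by $(b+j)/2\leq l\leq R$. Exchanging the order of summation gives
$$J\lesssim\sum_{l=1}^R\eps_l\sum_{b\leq 2l-j}q^b\lesssim q^{-j}\sum_{l=1}^R\eps_lq^{2l}.$$
Together with (\ref{eq:indexJ}), this proves the proposition.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $H$ is closed. Put $M_R:=C_H\prod_v|S_v:P_v|$, as in Proposition \ref{prop:cover}. Only the convergence of the series remains to be checked.

If $T$ has two ends, then $\scS_R(H)=H$ for all large $R$ by Remark \ref{remk:line}. So $M_R$ is eventually constant, while $|B_R|\geq R$.

Otherwise $T$ has infinitely many ends. Let $Q_R:=1+\sum_{l\leq R}\eps_lq^{2l}$, and apply Proposition \ref{prop:index} with $q^j\leq\sqrt{Q_R}<q^{j+1}$. This gives $\log M_R=O(\sqrt{Q_R})$. Finally, $|B_R|$ is comparable to $q^R$, and
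\[\sum_{R\geq1}\frac{Q_R}{q^{2R}}\lesssim1+\sum_{l\geq1}\eps_l<\infty.\qedhere\]
\end{proof}

\bigskip
\section{Lower bounds on sizes of covers}\label{sec:lower}

Our lower bounds come from actions on finite sets that can be read off from any one ball.

\begin{defn}(Obstructions)\\
Let $\Gamma_1,\Gamma_2\leqslant H\leqslant\Aut(T)$ be free uniform lattices. An \emph{$R$-obstruction} is a finite set $\Omega$ with an action of $H$ such that $\Gamma_1$ is transitive, $\Gamma_2$ fixes a point, and $H_{(B_{R-1}(v))}$ acts trivially for every vertex $v$.
\end{defn}

\begin{lem}\label{lem:obstruction}
If $\Omega$ is an $R$-obstruction, then $\iota_R(H;\Gamma_1,\Gamma_2)\geq|\Omega|$.
\end{lem}
\begin{proof}
For $g\in\scS_R(H)$, choose $h_v\in H$ agreeing with $g$ on $B_R(v)$. If $w$ is equal or adjacent to $v$, then any choices of $h_v$ and $h_w$ agree on $B_{R-1}(v)$, so they induce the same permutation of $\Omega$. This permutation therefore depends only on $g$. If $h'_{gv}$ is chosen in the same way for $g'$, then $h'_{gv}h_v$ agrees with $g'g$ on $B_R(v)$. So the action extends to $\scS_R(H)$. Now $\Gamma_1^g$ is transitive on $\Omega$, and its subgroup $\Gamma_1^g\cap\Gamma_2$ fixes a point.
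\end{proof}

\begin{prop}\label{prop:example}
Let $T$ be as in Theorem \ref{thm:lower}(a), and let $\eta_R\geq0$ be summable. There are a closed subgroup $H\leqslant\Aut(T)$ and free uniform lattices $\Gamma_1,\Gamma_2\leqslant H$ that have an $R$-obstruction of size at least $\exp(\eta_R|B_R|)$ for every large $R$.
\end{prop}
\begin{proof}
Let $\Gamma$ be a free uniform lattice, which has rank at least $2$, and take $q$ and $\nu$ from Lemma \ref{lem:growth}. Let $o$ be a vertex adjacent to two leaves. The group $W:=\F_2^\Gamma$ acts on $T$, with $x\in W$ swapping the $\gamma$-translates of these two leaves exactly when $x(\gamma)=1$. It is normalised by $\Gamma$, which acts on it by the shift $(\gamma\cdot x)(\gamma')=x(\gamma^{-1}\gamma')$. We find many independent linear functionals on $W$, and use them to define $H$ inside $W\rtimes\Gamma$.
\begin{enumerate}[Step 1:]
\item Every infinite half-tree $T_e$ contains the axis of an element $a_e\in\Gamma$: conjugate a non-trivial element by a high power of an independent element whose attracting end lies in $T_e$. We choose the $a_e$ equivariantly. Then there is an integer $L$ such that $\dist(\partial_0e,a_e\partial_0e)\leq L$ for all these $e$, and such that every vertex is within distance $L$ of $\Gamma o$. Put
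$$c:=3L+2,\qquad m_n:=1+\lfloor\eta_{n+c}|B_{n+c}|/\log2\rfloor.$$
Note that $\sum_nm_nq^{-n}<\infty$.

Give each edge $e$ of the set $E_n(o)$, from the proof of Lemma \ref{lem:growth}, the weight $q^{-n}\nu(e)$. The total weight of $E_n(o)$ is a constant $\omega>0$. For $k<n$, the weight of $e\in E_k(o)$ is the total weight of the edges of $E_n(o)$ that lie in $T_e$. Let $\nu_*:=\max\nu$, and choose $n_0$ with $\nu_*\sum_{n\geq n_0}m_nq^{-n}<\omega$.

For $n\geq n_0$ we inductively choose sets $I_n\subset E_n(o)$ of size $m_n$, so that the half-trees $T_e$ with $e\in I:=\bigcup_nI_n$ are pairwise disjoint. This is possible because the edges of $E_n(o)$ outside the earlier half-trees have total weight greater than $\nu_*m_nq^{-n}$.

Each non-zero power of $a_e$ maps the complement of $T_e$ into $T_e$, and $o$ lies in none of the chosen half-trees. By ping-pong, the elements $a_e$ for $e\in I$ are a free basis of the subgroup they generate.

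\item For $e\in I_n$, choose $u_e\in\Gamma$ with $\dist(u_eo,\partial_0e)\leq L$. The triangle inequality gives
\begin{equation}\label{eq:support}
\dist(o,u_e^{-1}o)\leq n+L,\qquad\dist(o,u_e^{-1}a_eo)=\dist(u_eo,a_eo)\leq n+2L.
\end{equation}
Identify $\F_2^{I_n}$ with the additive group of a field $\Omega_n$ of order $2^{m_n}$, and define a linear map $\psi_n:W\to\Omega_n$ by
$$\psi_n(x):=\big(x(u_e^{-1}a_e)-x(u_e^{-1})\big)_{e\in I_n}.$$
\begin{claim}
For any functions $f_n:\Gamma\to\Omega_n$, $n\geq n_0$, there is $z\in W$ with $\psi_n(\gamma\cdot z)=f_n(\gamma)$ for all $n$ and $\gamma$.
\end{claim}
\begin{claimproof}
The equations prescribe the difference $z(\gamma'a_e)-z(\gamma')$ exactly once for each $\gamma'\in\Gamma$ and $e\in I$. By Step 1, the graph on $\Gamma$ with edges $\{\gamma',\gamma'a_e\}$ is a forest, so they have a solution.
\end{claimproof}

\item Let $\zeta_n$ generate the multiplicative group of $\Omega_n$. Define an affine action of $\Gamma$ on $\Omega_n$ by sending one element of a free basis to $t\mapsto\zeta_nt$, a second to $t\mapsto t+1$, and the others to the identity. This action is transitive. Write it as $\gamma:t\mapsto\chi_n(\gamma)t+f_n(\gamma)$, so that $\chi_n$ is a homomorphism and $f_n(\gamma\gamma')=\chi_n(\gamma)f_n(\gamma')+f_n(\gamma)$. Put
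$$K:=\{x\in W\mid\psi_n(\gamma\cdot x)=\chi_n(\gamma)\psi_n(x)\text{ for all }\gamma\in\Gamma,\ n\geq n_0\}.$$
This is a compact shift-invariant subgroup of $W$, so $H:=K\rtimes\Gamma$ is a closed subgroup of $\Aut(T)$. It acts on $\Omega_n$ by
$$x\gamma:t\mapsto\chi_n(\gamma)t+\psi_n(x).$$
Take $z$ from the claim for these functions $f_n$. For $\gamma,\gamma'\in\Gamma$ we have
$$\psi_n\big(\gamma\cdot(\gamma'\cdot z-z)\big)=f_n(\gamma\gamma')-f_n(\gamma)=\chi_n(\gamma)f_n(\gamma').$$
So $\gamma'\cdot z-z$ lies in $K$, and its image under $\psi_n$ is $f_n(\gamma')$. Since $z^{-1}\gamma'z=(\gamma'\cdot z-z)\gamma'$, the free uniform lattice $\Gamma_1:=z^{-1}\Gamma z$ lies in $H$ and acts on $\Omega_n$ by the transitive action above. The lattice $\Gamma_2:=\Gamma$ fixes $0\in\Omega_n$.

\item Let $R=n+c$ with $n\geq n_0$, and suppose that $x\gamma\in H$ fixes $B_{R-1}(v)$ pointwise. Choose $\gamma'\in\Gamma$ with $\dist(v,\gamma'o)\leq L$. As $W$ fixes $\Gamma o$ pointwise, $\gamma$ fixes $\gamma'o$, and so $\gamma=1$. By (\ref{eq:support}) and the equality $R-1=n+3L+1$, the ball contains all leaves at the vertices $\gamma'u_e^{-1}o$ and $\gamma'u_e^{-1}a_eo$ for $e\in I_n$. Hence $\psi_n(\gamma'^{-1}\cdot x)=0$. Since $x\in K$, it follows that $\psi_n(x)=0$, so $x$ acts trivially on $\Omega_n$.

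Thus $\Omega_n$ is an $R$-obstruction, of size $2^{m_n}\geq\exp(\eta_R|B_R|)$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The first statement of (a) follows from Proposition \ref{prop:example} and Lemma \ref{lem:obstruction}. For the second, choose an infinite set of indices on which $\eta_R$ is summable, and replace the other terms by zero.

For (b), choose $\ell\geq3$ with $(d-1)^{\ell/(\ell+1)}>\lambda$, and take a finite connected $d$-regular graph of girth at least $\ell$. Subdivide one edge, join the new vertex to a further new vertex, and attach two leaves to the latter. Let $T_0$ be the universal cover of the resulting graph. It has maximum degree $d$ and satisfies the hypotheses of (a).

A non-backtracking path of length $n$ in the original graph crosses the subdivided edge at most $n/\ell+1$ times. So the growth rate of $T_0$ satisfies $q\geq(d-1)^{\ell/(\ell+1)}>\lambda$. Proposition \ref{prop:example}, with $\eta_R=R^{-2}$, gives $H_0\leqslant\Aut(T_0)$ and lattices $\Lambda_1,\Lambda_2\leqslant H_0$ with an $R$-obstruction of size at least $\exp(\lambda^R)$ for every large $R$.

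Form a connected $d$-regular graph $Y$ from two copies of $T_0$, by joining the two copies of each vertex $v$ by $d-\deg(v)$ numbered edges. The group $H_0$ acts on $Y$, acting in the same way on both copies and preserving the numbering. The universal cover of $Y$ is the $d$-regular tree $T$. Let $H$, $\Gamma_1$ and $\Gamma_2$ consist of all lifts to $T$ of elements of $H_0$, $\Lambda_1$ and $\Lambda_2$ respectively. The groups $\Lambda_i$ act on $Y$ freely, cocompactly and without inversions, so the $\Gamma_i$ are free uniform lattices.

An element of $H$ fixing an $(R-1)$-ball of $T$ pointwise projects to an element of $H_0$ fixing an $(R-1)$-ball of $Y$ pointwise, and hence an $(R-1)$-ball of $T_0$. So each $R$-obstruction for $H_0$ is one for $H$, through the projection $H\to H_0$. Lemma \ref{lem:obstruction} completes the proof.
\end{proof}

\bigskip
\end{document}
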